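\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theo}{Theorem}[section]
\newtheorem{sat}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\sprod}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\var}{\mathbb{V}ar}
\DeclareMathOperator{\cov}{\mathbb{C}ov}

\begin{document}

\title{Slepian inequality for vector-valued Gaussian processes and simultaneous ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Let $\vk X(t),\vk Y(t)$, $t\in E$, be centered $\R^d$-valued Gaussian processes with equal, well-conditioned variance matrices. We prove that
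\[
\pk{\exists_{t\in E}:\vk X(t)>\vk u(t)}\le C\,\pk{\exists_{t\in E}:\vk Y(t)>\vk u(t)}
\]
if the difference of their covariances is uniformly positive as a quadratic form. Its entries may have any signs, and $C$ depends neither on $E$ nor on the thresholds $\vk u(t)$. The inequality holds at all levels if $\vk Y$ is a linear image of i.i.d.\ processes. For arbitrary $\vk Y$ it holds above an explicit level, and positivity is then needed in one direction only. We also obtain, up to a logarithmic factor in the constant, the uniform bound on the simultaneous ruin probability suggested by Bisewski, D\c{e}bicki and Kriukov for an arbitrary mixing matrix.

\section{Introduction}

Let $\vk X(t)=(X_1(t),\ldots,X_d(t))^\top$, $t\in E$, be a centered Gaussian process and let $\vk u:E\to\R^d$. The subject of this paper is the probability
\[
p_{\vk X}(\vk u):=\pk{\exists_{t\in E}:\vk X(t)>\vk u(t)}=\pk{\exists_{t\in E}\ \forall_{i\le d}:X_i(t)>u_i(t)}.
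\]
Let $\vk Y$ be a second such process with the same variance matrices, and put
\[
\Delta(s,t):=\E{\vk X(s)\vk X(t)^\top}-\E{\vk Y(s)\vk Y(t)^\top}.
\]
For $d=1$, Slepian's inequality \cite{Sle62} says that $\Delta\ge0$ implies $p_{X}(u)\le p_{Y}(u)$. Much of the theory of Gaussian extremes rests on it \cite{Pit96}. For $d\ge2$ the usual substitute is Gordon's inequality \cite{Gor85}, which requires \emph{every entry} of $\Delta(s,t)$ to be non-negative. This suits independent components \cite[Lemma~5.1]{DHJT15}. It already excludes the basic model $A\vk Z$, where $\vk Z$ has i.i.d.\ components, as soon as $AA^\top$ has a negative entry. D\c{e}bicki, Hashorva and Wang \cite{DHW20} name the lack of a Slepian lemma as one of the main obstacles in the vector-valued theory, and they design their double-sum method to avoid it.

Our main results, Theorems \ref{th.all} and \ref{th.high}, provide such a lemma up to a constant factor:
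\begin{equation}\label{eq:main}
p_{\vk X}(\vk u)\le C\,p_{\vk Y}(\vk u).
\end{equation}
The condition on the entries of $\Delta$ is replaced by
\[
\sprod{\vk w,\Delta(s,t)\vk w}\ge\theta\,\|\Delta(s,t)\|\,|\vk w|^2
\]
for some $\theta>0$. The constant $C$ depends only on $d$, $\theta$ and the condition number of the variance matrices. No stationarity or local structure is assumed, and $E$ is an arbitrary set. Theorem \ref{th.all} gives \eqref{eq:main} for all thresholds when $\vk Y=A\vk Z$. Theorem \ref{th.high} gives it for arbitrary $\vk X$ and $\vk Y$ once the thresholds exceed a multiple of the expected suprema. There the condition is needed only for the Lagrange multiplier $\vk w$ of the associated quadratic programming problem. By Proposition \ref{pr.sharp}, one can take neither $C=1$ nor $\theta=0$.

Both proofs have two steps. (i) We cover the orthants by circular cones so wide that Gordon's inequality applies to them after a finite partition of the index set. (ii) We show that widening the cones increases the hitting probability of $\vk Y$ only by a bounded factor. Step (ii) is the heart of the matter, since the number of cones is unrestricted. It is a Gaussian counterpart of the change of aperture for non-tangential maximal functions \cite{FS72}. We prove it by a covering argument on the orthogonal group in Lemma \ref{lem:rot}, and by hypercontractivity in Lemma \ref{lem:hyp}.

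For $E=[0,T]$ and $\vk u(t)=\vk u+\vk ct$, the quantity $p_{\vk X}$ is the \emph{simultaneous ruin probability} of $d$ business lines with initial capital $\vk u$, premium rates $\vk c$ and accumulated claims $\vk X$. In the Brownian model it is at most a constant times $\pk{\vk X(T)-\vk cT>\vk u}$, uniformly in $\vk u$; see Korshunov and Wang \cite{KoW20} and \cite{DHK21,Kri22}. Bisewski, D\c{e}bicki and Kriukov \cite[Theorem~3.1]{BDK21} used Gordon's inequality to carry this bound over to $A\vk Z$ with a common convex variance function and non-negatively correlated lines. They suggested in \cite[Remark~3.2]{BDK21} that it holds for every non-singular $A$. Kriukov \cite{Kri22} treated independent fractional Brownian motions with different Hurst indices. Theorem \ref{th.levy} gives the bound for every $A$ and for different convex variance functions, with $\frac2\gamma\ln\frac2\gamma$ in place of the Brownian constant $\frac1\gamma$.

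Exact asymptotics of $p_{\vk X}$ under local assumptions on the covariance can be found in \cite{DHJT15,DHW20,BDK21}, and related path functionals are studied in \cite{ISN26}. A matrix form of Gordon's theorem for a different problem, namely bilinear min-max problems, is given in \cite{Bos26}.

\section{Notation}

Bold letters denote column vectors. Inequalities between vectors and the positive part $\vk c^+$ are componentwise. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $B(\vk x,r)$ for the open ball. The symbol $\mathcal N(\Sigma)$ denotes a centered normal vector with variance matrix $\Sigma$, and $\mathcal N$ is a standard normal vector in $\R^d$. All Gaussian processes are centered.

The set $E$ is countable. Since $p_{\vk X}$ is defined by strict inequalities, this also covers continuous processes and thresholds on any separable metric space.

Let $\Sigma(t):=\var\vk X(t)$ be non-singular. Let $\tilde{\vk u}(t)$ minimize $\vk x^\top\Sigma^{-1}(t)\vk x$ subject to $\vk x\ge\vk u(t)$, and let $\vk\lambda(t):=\Sigma^{-1}(t)\tilde{\vk u}(t)$. The level of the thresholds and the size of the processes are measured by
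\[
\ell:=\inf_{t\in E}|\Sigma^{-1/2}(t)\tilde{\vk u}(t)|,\qquad
m:=\max_{\vk V\in\{\vk X,\vk Y\}}\E{\sup_{t\in E}|\Sigma^{-1/2}(t)\vk V(t)|}.
\]

For a unit vector $\vk e$ and $\ep\in(0,1)$ define the cone
\[
W_\ep(\vk e):=\{\vk z\in\R^d:\sprod{\vk z,\vk e}\ge\ep|\vk z|\}.
\]
For $\alpha\in(0,1]$, an open set $K\subset\R^d$ is called \emph{$\alpha$-thick} if for each $\vk y\in K$ there is a unit vector $\vk n$ with
\[
B(\vk y+h\vk n,\alpha h)\subset K\quad\text{for all }h>0.
\]
Open orthants are $d^{-1/2}$-thick. Translations and dilations preserve thickness. If $\|M\|\,\|M^{-1}\|\le\kappa$, then $M$ maps $\alpha$-thick sets to $(\alpha/\kappa)$-thick sets.

\section{Main Results}

Fix $\kappa\ge1$ and $\theta\in(0,1]$. We work with the following assumptions, in which $\Delta(s,t)$ need not be symmetric.

\begin{itemize}
\item[\bf S0.] $\var\vk X(t)=\var\vk Y(t)=\Sigma(t)$ is non-singular and $\|\Sigma(t)\|\,\|\Sigma^{-1}(t)\|\le\kappa^2$ for all $t\in E$.
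\item[\bf SI.] $\sprod{\vk w,\Delta(s,t)\vk w}\ge\theta\|\Delta(s,t)\|\,|\vk w|^2$ for all $s,t\in E$ and all $\vk w\in\R^d$.
\item[\bf SII.] The inequality in {\bf SI} holds for all $s,t\in E$ and $\vk w=\vk\lambda(t)$.
\end{itemize}

Clearly {\bf SI} implies {\bf SII}. Here are two examples with $\vk X=A\vk Z'$ and $\vk Y=A\vk Z$, where $A$ is non-singular.

$\diamond$ If $\vk Z$ and $\vk Z'$ have i.i.d.\ components, and $Z_1',Z_1$ satisfy Slepian's conditions
\[
\var Z_1'(t)=\var Z_1(t)>0,\qquad \cov(Z_1'(s),Z_1'(t))\ge\cov(Z_1(s),Z_1(t)),
\]
then {\bf S0} and {\bf SI} hold with $\kappa=\|A\|\,\|A^{-1}\|$ and $\theta=\kappa^{-2}$.

$\diamond$ If the components are only independent, then $\Delta=A\,{\rm diag}(\delta_1,\ldots,\delta_d)A^\top$, where $\delta_i$ is the difference of the covariances of $Z_i'$ and $Z_i$. Then {\bf SI} holds for some $\theta$ if the functions $\delta_i$ are non-negative and comparable with each other.

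\begin{theo}\label{th.all}
Assume {\bf S0} and {\bf SI}, and let $\vk Y=A\vk Z$, where $A$ is a $d\times d$ matrix and $Z_1,\ldots,Z_d$ are i.i.d.\ Gaussian processes. Then for every $\vk u:E\to\R^d$
\[
\pk{\exists_{t\in E}:\vk X(t)>\vk u(t)}\le C\,\pk{\exists_{t\in E}:\vk Y(t)>\vk u(t)},
\]
where $C$ depends only on $d,\kappa,\theta$.
\end{theo}

\begin{theo}\label{th.high}
Let $\vk X,\vk Y$ be arbitrary $\R^d$-valued Gaussian processes and let $\vk u:E\to\R^d$. Assume {\bf S0}, {\bf SII} and
\[
\ell\ge10^4(\kappa/\theta)^2\,m.
\]
Then $p_{\vk X}(\vk u)\le C\,p_{\vk Y}(\vk u)$, where $C$ depends only on $d,\kappa,\theta$.
\end{theo}

\begin{remark}
In both theorems, for fixed $d$, the proofs give a constant that is at most polynomial in $\kappa/\theta$. The proof of Theorem \ref{th.all} uses only the thickness of orthants. It therefore applies to any family of $\alpha$-thick target sets, with $C$ depending also on $\alpha$. This includes ruin of at least $k$ out of $d$ lines, and exceedances of $\chi$-processes over arbitrary boundaries. We do not know whether the restriction on $\ell$ in Theorem \ref{th.high} can be removed under {\bf SI}.
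\end{remark}

The next result shows that the literal analogue of Slepian's inequality is false, even for positive semidefinite $\Delta$.

\begin{sat}\label{pr.sharp}
Let $d=2$.
\begin{itemize}
\item[(i)] Among pairs $\vk X=A\vk Z'$, $\vk Y=A\vk Z$ with i.i.d.\ components satisfying Slepian's conditions, the ratio $p_{\vk X}(\vk u)/p_{\vk Y}(\vk u)$ is unbounded when $A$ ranges over the non-singular matrices.
\item[(ii)] There are $\vk X,\vk Y$ satisfying {\bf S0} with $\kappa=1$ and $m<\infty$, for which every $\Delta(s,t)$ is symmetric positive semidefinite, and there are thresholds along which $\ell\to\infty$ and $p_{\vk X}(\vk u)/p_{\vk Y}(\vk u)\to\infty$.
\end{itemize}
\end{sat}

We turn to the uniform bound on the ruin probability.

\begin{theo}\label{th.levy}
Let $\vk X(t)$, $t\in[0,T]$, be a continuous Gaussian process with $\vk X(0)=\vk 0$. Suppose that the cross-covariance matrix of its increments over any two non-overlapping intervals is symmetric positive semidefinite. Let $\Sigma(t)=\var\vk X(t)$, $\vk c\in\R^d$, and suppose that
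\[
\gamma:=\inf_{t\in[0,T]}\pk{\mathcal N(\Sigma(T)-\Sigma(t))\ge\vk c(T-t)}>0.
\]
Then for all $\vk u\in\R^d$
\[
\pk{\vk X(T)-\vk cT>\vk u}\le\pk{\exists_{t\in[0,T]}:\vk X(t)-\vk ct>\vk u}\le\frac2\gamma\ln\frac2\gamma\cdot\pk{\vk X(T)-\vk cT>\vk u}.
\]
\end{theo}

\begin{remark}
Let $\vk X=A\vk Z$ with $A$ non-singular. Let the $Z_i$ be independent and continuous, with $Z_i(0)=0$, stationary increments and convex variance functions $v_i\in C^1([0,T])$, $v_i(T)>0$. Convexity makes the increments of each $Z_i$ non-negatively correlated, so the assumption on cross-covariances holds. Also $\gamma>0$, because $(v_i(T)-v_i(t))/(T-t)$ lies in $[v_i(T)/T,\dot v_i(T)]$.

If all $v_i$ equal $v$, then $1-v(t)/v(T)\ge1-t/T$ gives
\[
\gamma\ge\pk{\vk X(T)\ge\vk c^+T}.
\]
For $\vk c=\vk 0$ we thus get the bound suggested in \cite[Remark~3.2]{BDK21}, multiplied by $2\ln(2/\gamma)$. We have not been able to remove this factor. For $\vk c\ne\vk 0$ the premium has to enter the constant, contrary to the statement of \cite[Theorem~3.1]{BDK21}. Indeed, for a scalar Brownian motion $B$, $c>0$ and $u=0$, ruin is certain, while $2\pk{B(T)>cT}<1$.
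\end{remark}

\begin{example}
Two standard scalar arguments now carry over to $d\ge2$, up to constants.

$\diamond$ \emph{Comparison with the Brownian model.} Let $Z_1,\ldots,Z_d$ be independent fractional Brownian motions with variance $t^{2H}$, and let $\vk B$ be a standard Brownian motion in $\R^d$. For $H\ge1/2$ and any non-singular $A$, Theorem \ref{th.all} gives
\[
\pk{\exists_{t\in(0,T)}:A\vk Z(t)-\vk ct>\vk u}\le C\,\pk{\exists_{t\in(0,T)}:A\vk B(t^{2H})-\vk ct>\vk u}.
\]
For $H\le1/2$ the two probabilities change places. The constant depends only on $A$, and not on $H$, $\vk u$, $\vk c$ or $T\in(0,\infty]$.

$\diamond$ \emph{Reduction to a standard process.} Let $\vk X$ be continuous and stationary with non-singular variance matrix $\Sigma$, and let
\[
\Sigma-\E{\vk X(t)\vk X(0)^\top}=t^aV+o(t^a),\qquad t\downarrow0,
\]
with $a\in(0,2]$. Let $\vk b\notin(-\infty,0]^d$, let $\vk w$ be the multiplier $\vk\lambda$ for the threshold $\vk b$, and assume that $q_0:=\vk w^\top V\vk w/\vk w^\top\Sigma\vk w>0$. This is condition (B2) of \cite{DHW20}. Let $\vk Y_q=\Sigma^{1/2}\vk Z$, where the $Z_i$ are i.i.d.\ with covariance $e^{-q|s-t|^a}$, and let $0<q_-<q_0<q_+$. On a short interval, {\bf SII} holds for the pairs $(\vk Y_{q_-},\vk X)$ and $(\vk X,\vk Y_{q_+})$. Hence, for all large $u$ and uniformly over all subsets $E$ of that interval,
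\[
C^{-1}p_{\vk Y_{q_-}}(u\vk b)\le p_{\vk X}(u\vk b)\le C\,p_{\vk Y_{q_+}}(u\vk b).
\]
\end{example}

\section{Proofs of Main Results}

We shall use two estimates repeatedly. First, if $K$ is $\alpha$-thick and $\vk b\in K$, then
\begin{equation}\label{eq:thick}
\pk{\mathcal N\in K}\ge c_0(1+|\vk b|)^{-d}e^{-|\vk b|^2/2},\qquad c_0:=(2\pi)^{-d/2}e^{-2}\,{\rm vol}\,B(\vk 0,\alpha)<1.
\end{equation}
Indeed, for $h=1/(1+|\vk b|)$ the ball $B(\vk b+h\vk n,\alpha h)$ lies in $K$, and on this ball $|\vk x|^2\le(|\vk b|+2h)^2\le|\vk b|^2+4$.

Second, let $\vk V$ be Gaussian with identity variance matrices and $\E{\sup_t|\vk V(t)|}\le m$. The Borell--TIS inequality \cite[Theorem~2.1.1]{AT07} gives
\begin{equation}\label{eq:borell}
\pk{\sup_t|\vk V(t)|\ge x}\le e^{-(x-m)^2/2},\qquad x\ge m.
\end{equation}

The theorems are deduced from Lemmas \ref{lem:gordon}--\ref{lem:max}, which are stated after the proof of Proposition \ref{pr.sharp}.

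\begin{proof}[Proof of Theorem \ref{th.all}]
Let $\sigma^2(t)=\var Z_1(t)$. Then $\Sigma(t)=\sigma^2(t)AA^\top$, and so $\|A\|\,\|A^{-1}\|\le\kappa$. Put
\[
\bar{\vk X}(t)=\frac{A^{-1}\vk X(t)}{\sigma(t)},\qquad\bar{\vk Y}(t)=\frac{\vk Z(t)}{\sigma(t)},\qquad K_t=\{\vk x:\sigma(t)A\vk x>\vk u(t)\}.
\]
The sets $K_t$ are $\alpha$-thick with $\alpha=1/(\kappa\sqrt d)$. The difference of the covariances of $\bar{\vk X}$ and $\bar{\vk Y}$ is a positive multiple of $A^{-1}\Delta(s,t)A^{-\top}$, so it satisfies {\bf SI} with $\theta'=\theta/\kappa^2$. Let $\ep=\theta'/4$.

If $\vk 0\in K_t$ for some $t$, then $p_{\vk Y}(\vk u)\ge c_0$ by \eqref{eq:thick}, and we are done. Assume the contrary. Every $\vk x\in K_t$ belongs to $\vk y+W_\ep(\vk y/|\vk y|)$ for some $\vk y\in K_t\cap\Q^d$. To see this, note that the inequality $\sprod{\vk x-\vk y,\vk y/|\vk y|}>\ep|\vk x-\vk y|$ is an open condition on $\vk y$, and that it holds for $\vk y=(1-\delta)\vk x$, which lies in $K_t$ for small $\delta>0$.

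Now apply Lemma \ref{lem:gordon} with the pairs $(t,\vk y)$ as indices:
\[
p_{\vk X}(\vk u)\le(1+16/\theta')^d\,\pk{\exists_{t\in E}\,\exists_{\vk y\in K_t\cap\Q^d}:\bar{\vk Y}(t)\in\vk y+W_\ep(\vk y/|\vk y|)}.
\]
By Lemma \ref{lem:rot}, the last probability is at most $C(d,\alpha,\ep)\,p_{\vk Y}(\vk u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.high}]
Put
\[
\ep=\theta/4,\qquad\beta=\ep/(2\kappa),\qquad\eta=\beta^2/40.
\]
The assumption on $\ell$ gives $m\le\eta\ell/2$. Let $\bar{\vk X}(t)=\Sigma^{-1/2}(t)\vk X(t)$, $\bar{\vk Y}(t)=\Sigma^{-1/2}(t)\vk Y(t)$ and $K_t=\{\vk x:\Sigma^{1/2}(t)\vk x>\vk u(t)\}$. These sets are convex and $\alpha$-thick with $\alpha=1/(\kappa\sqrt d)$. The point of the closure of $K_t$ nearest to the origin is $\vk a(t):=\Sigma^{-1/2}(t)\tilde{\vk u}(t)$, and $\inf_t|\vk a(t)|=\ell$.

\emph{Distant points.} By \eqref{eq:thick} we have $p_{\vk Y}(\vk u)\ge c_0(1+\ell)^{-d}e^{-\ell^2/2}$. Hence, by \eqref{eq:borell}, for $\vk V=\bar{\vk X}$ and for $\vk V=\bar{\vk Y}$,
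\begin{equation}\label{eq:far}
\pk{\sup_t|\vk V(t)|\ge(1+\eta)\ell}\le e^{-(1+\eta)\ell^2/2}\le C_1p_{\vk Y}(\vk u),
\end{equation}
where $C_1=c_0^{-1}\sup_{x\ge0}(1+x)^de^{-\eta x^2/2}$.

\emph{Wide cones.} Let $\vk e_t=\vk\lambda(t)/|\vk\lambda(t)|$ and $K_t'=K_t\cap B(\vk 0,(1+\eta)\ell)$. If $\vk x\in K_t'$, then the set of $\vk y\in K'_t$ for which $\Sigma^{1/2}(t)(\vk x-\vk y)$ is interior to $W_\ep(\vk e_t)$ is open. It contains $\vk x-\delta\Sigma^{-1/2}(t)\vk e_t$ for small $\delta>0$, and so it contains a rational point. By {\bf SII}, Lemma \ref{lem:gordon} applies to $\vk X(t)$ and $\vk Y(t)$, with indices $(t,\vk y)$, vertices $\Sigma^{1/2}(t)\vk y$ and directions $\vk e_t$. It yields
\begin{equation}\label{eq:wide}
\pk{\exists_t:\bar{\vk X}(t)\in K_t'}\le(1+16/\theta)^d\,\pk{\exists_t\,\exists_{\vk y\in K_t'\cap\Q^d}:\Sigma^{1/2}(t)(\bar{\vk Y}(t)-\vk y)\in W_\ep(\vk e_t)}.
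\end{equation}
Let $\vk y\in K_t'$ and $\Sigma^{1/2}(t)\vk z\in W_\ep(\vk e_t)$. Since $\vk\lambda(t)=\Sigma^{-1/2}(t)\vk a(t)$,
\[
\sprod{\vk z,\vk a(t)}=\sprod{\Sigma^{1/2}(t)\vk z,\vk\lambda(t)}\ge\ep\,|\Sigma^{1/2}(t)\vk z|\,|\Sigma^{-1/2}(t)\vk a(t)|\ge\frac\ep\kappa|\vk z|\,|\vk a(t)|\ge2\beta\ell|\vk z|.
\]
Convexity of $K_t$ gives
\[
|\vk y-\vk a(t)|^2\le|\vk y|^2-|\vk a(t)|^2\le3\eta\ell^2\le\beta^2\ell^2.
\]
Therefore $\sprod{\vk z,\vk y}\ge\beta\ell|\vk z|$. So the event on the right of \eqref{eq:wide} is contained in the union of the event in \eqref{eq:far} for $\bar{\vk Y}$ and the event $F$ of Lemma \ref{lem:hyp} for $\bar{\vk Y}$. Each has probability at most a constant times $p_{\vk Y}(\vk u)$. Together with \eqref{eq:far} for $\bar{\vk X}$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.levy}]
The lower bound is obvious. Take $0=t_0<\cdots<t_n=T$, and apply Lemma \ref{lem:max} to $\vk\xi_k=\vk X(t_k)$ and $S=\{\vk x:\vk x>\vk u+\vk cT\}$. If $\vk x-\vk ct_k>\vk u$, then
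\[
h_k(\vk x)\ge\pk{\mathcal N(\Sigma(T)-\Sigma(t_k))\ge\vk c(T-t_k)}\ge\gamma.
\]
This gives the upper bound with $[0,T]$ replaced by $\{t_0,\ldots,t_n\}$. The claim follows by taking dyadic partitions and using continuity of the paths.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr.sharp}]
The example is built from a null set of lines of Besicovitch type. Let $\mathcal K=\{3\sum_{k\ge1}\epsilon_k4^{-k}:\epsilon_k\in\{0,1\}\}$. The four-corner Cantor set $\mathcal K^2$ is purely unrectifiable and has finite length. So does its bi-Lipschitz image
\[
\Gamma=\left\{\left(1+\tfrac{x+2y}3\right)(\cos x,\sin x)^\top:x,y\in\mathcal K\right\}.
\]
By Besicovitch's projection theorem \cite[Theorem~18.1]{Mat95}, the projection of $\Gamma$ in almost every direction is Lebesgue null. On the other hand $\mathcal K+2\mathcal K=[0,3]$, so $y(\vk t):=1/|\vk t|$ maps $\Gamma$ onto $[1/2,1]$.

Let $\vk G$ be standard normal in $\R^2$, and let $\xi(\vk t)=\sprod{\vk G,\vk t}/|\vk t|$ for $\vk t\in\Gamma$. The equation $\xi(\vk t)=y(\vk t)$ has a solution exactly when $1/|\vk G|$ lies in the projection of $\Gamma$ in the direction $\vk G/|\vk G|$. This has probability zero. By compactness,
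\[
\zeta:=\min_{\vk t\in\Gamma}|\xi(\vk t)-y(\vk t)|>0\quad\text{a.s.}
\]
Let $N_1,N_2$ be independent standard normal variables, independent of $\vk G$. For $a>0$ and $v\ge0$ put
\[
A=\begin{pmatrix}a&1\\a&-1\end{pmatrix},\qquad\vk u(\vk t)=A\binom v{y(\vk t)},\qquad\vk X(\vk t)=A\binom{N_1}{N_2},\qquad\vk t\in\Gamma.
\]
The inequality $A\vk x>\vk u(\vk t)$ means that $|x_2-y(\vk t)|<a(x_1-v)$. Therefore
\[
p_{\vk X}(\vk u)\ge\pk{N_1>v}\,\pk{1/2\le N_2\le1}.
\]

(i) Take $v=0$ and $\vk Y=A(\xi',\xi)^\top$, where $\xi'$ is an independent copy of $\xi$. Slepian's conditions hold, and $p_{\vk Y}(\vk u)\le\pk{\zeta<a\max_\Gamma\xi'}\to0$ as $a\to0$.

(ii) Take $a=1$ and $\vk Y=A(N_1,\xi)^\top$. Then $\Sigma(\vk t)$ is twice the identity, $m<\infty$ and $\ell\ge v$. Moreover
\[
\Delta(\vk s,\vk t)=\big(1-\E{\xi(\vk s)\xi(\vk t)}\big)A\,{\rm diag}(0,1)A^\top
\]
is positive semidefinite. Finally, by dominated convergence, $p_{\vk Y}(\vk u)=\pk{N_1>v+\zeta}=o(\pk{N_1>v})$ as $v\to\infty$.
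\end{proof}

\begin{lem}\label{lem:gordon}
Let $(\vk X_i)$ and $(\vk Y_i)$ be countable Gaussian families in $\R^d$, and let $\Delta_{ij}=\E{\vk X_i\vk X_j^\top}-\E{\vk Y_i\vk Y_j^\top}$. Suppose that $\Delta_{ii}=0$, and that for some unit vectors $\vk e_j$ and some $\theta\in(0,1]$ we have $\sprod{\vk e_j,\Delta_{ij}\vk e_j}\ge\theta\|\Delta_{ij}\|$ for all $i,j$. Then, with $\ep=\theta/4$ and for any $\vk y_i\in\R^d$,
\[
\pk{\exists_i:\vk X_i\in\vk y_i+W_\ep(\vk e_i)}\le(1+16/\theta)^d\,\pk{\exists_i:\vk Y_i\in\vk y_i+W_\ep(\vk e_i)}.
\]
\end{lem}

\begin{lem}\label{lem:rot}
Let $\vk Y(t)$, $t\in E$, have i.i.d.\ Gaussian components of unit variance. Let $K_t$ be $\alpha$-thick sets not containing $\vk 0$, and let $\ep\in(0,1)$. Then
\[
\pk{\exists_t\,\exists_{\vk y\in K_t\cap\Q^d}:\vk Y(t)\in\vk y+W_\ep(\vk y/|\vk y|)}\le\Big(1+\frac{40}{\alpha\ep}\Big)^{d^2}\frac2{c_0}\ln\frac2{c_0}\cdot\pk{\exists_t:\vk Y(t)\in K_t}.
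\]
\end{lem}

\begin{lem}\label{lem:hyp}
Let $\beta\in(0,1]$ and $\eta=\beta^2/40$. Let $\vk Y(t)$, $t\in E$, be Gaussian with identity variance matrices and $\E{\sup_t|\vk Y(t)|}\le\eta\ell/2$. Let $K_t\subset\{\vk x:|\vk x|\ge\ell\}$ be $\alpha$-thick. Let $F$ be the event that for some $t\in E$ and $\vk y\in K_t\cap\Q^d$
\[
|\vk Y(t)|\le(1+\eta)\ell\quad\text{and}\quad\sprod{\vk Y(t)-\vk y,\vk y}\ge\beta\ell\,|\vk Y(t)-\vk y|.
\]
Then $\pk F\le C(d,\alpha,\beta)\,\pk{\exists_t:\vk Y(t)\in K_t}$.
\end{lem}

\begin{lem}\label{lem:max}
Let $\vk\xi_0=\vk 0,\vk\xi_1,\ldots,\vk\xi_n$ be jointly Gaussian vectors in $\R^N$. Suppose that all matrices
\[
Q_{jk}:=\E{(\vk\xi_j-\vk\xi_{j-1})(\vk\xi_k-\vk\xi_{k-1})^\top}
\]
are symmetric positive semidefinite. For a Borel set $S\subset\R^N$ put $h_k(\vk x)=\pk{\vk x+\mathcal N(\var\vk\xi_n-\var\vk\xi_k)\in S}$. Then for $\gamma\in(0,1]$
\[
\pk{\max_{0\le k\le n}h_k(\vk\xi_k)\ge\gamma}\le\frac2\gamma\ln\frac2\gamma\cdot\pk{\vk\xi_n\in S}.
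\]
\end{lem}

The remaining subsections prove these lemmas. Lemma \ref{lem:max} precedes Lemma \ref{lem:rot}, in whose proof it is used.

\subsection{Proof of Lemma \ref{lem:gordon}}

We use Gordon's inequality \cite[Theorem~1.1]{Gor85} in the following form. Let $(U_{ik})$ and $(V_{ik})$ be finite Gaussian arrays with
\[
\E{U_{ik}U_{il}}=\E{V_{ik}V_{il}},\qquad\E{U_{ik}U_{jl}}\ge\E{V_{ik}V_{jl}}\quad(i\ne j).
\]
Then for all real $a_{ik}$
\[
\pk{\exists_i\forall_k:U_{ik}\ge a_{ik}}\le\pk{\exists_i\forall_k:V_{ik}\ge a_{ik}}.
\]
By monotone limits, first in $k$ and then in $i$, this extends to countable arrays.

The unit sphere can be split into at most $(1+4/\ep)^d=(1+16/\theta)^d$ sets of diameter at most $\ep$. Split the indices according to the set that contains $\vk e_i$. It then suffices to prove the lemma with constant $1$ under the extra assumption that $|\vk e_i-\vk e_j|\le\ep$ for all $i,j$.

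Let $(\vk b_k)$ be dense in the unit ball and let $\vk n_{ik}=\vk e_i+\ep\vk b_k$. Then
\[
W_\ep(\vk e_i)=\{\vk z:\sprod{\vk z,\vk n_{ik}}\ge0\text{ for all }k\}.
\]
Since $|\vk n_{ik}-\vk e_j|\le2\ep$ and $|\vk n_{jl}-\vk e_j|\le\ep$,
\[
\sprod{\vk n_{ik},\Delta_{ij}\vk n_{jl}}\ge(\theta-3\ep-2\ep^2)\|\Delta_{ij}\|\ge0,
\]
and the left side vanishes for $i=j$. So Gordon's inequality applies to $U_{ik}=\sprod{\vk X_i,\vk n_{ik}}$, $V_{ik}=\sprod{\vk Y_i,\vk n_{ik}}$ and $a_{ik}=\sprod{\vk y_i,\vk n_{ik}}$. \qed

\subsection{Proof of Lemma \ref{lem:max}}

We represent $(\vk\xi_k)$ as the conditional expectation of a martingale with the same terminal value. Deriving a maximal inequality from such a representation is an idea of Rota \cite{Rot62}.

For $1\le j<k\le n$ let $\vk G_{jk}$ be distributed as $\mathcal N(Q_{jk})$, with these vectors independent of each other and of $\vk\xi$. Put $\vk G_{kj}=-\vk G_{jk}$ and $\vk G_{kk}=\vk 0$, and define
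\[
\vk D_k=\vk\xi_k-\vk\xi_{k-1}+\sum_{j=1}^n\vk G_{kj},\qquad\vk M_k=\sum_{j\le k}\vk D_j.
\]
For $j\ne k$ we have $\E{\vk D_j\vk D_k^\top}=Q_{jk}-Q_{jk}=0$, so $\vk M$ has independent increments. The process $\vk M-\vk\xi$ is independent of $\vk\xi$, and $\vk M_n=\vk\xi_n$. In particular
\[
\var\vk\xi_n-\var\vk\xi_k=\var(\vk M_k-\vk\xi_k)+\var(\vk M_n-\vk M_k).
\]
Let $f_k(\vk x)=\pk{\vk x+\vk M_n-\vk M_k\in S}$. Then $f_k(\vk M_k)$ is a martingale with values in $[0,1]$ and mean $p:=\pk{\vk\xi_n\in S}$. The last display gives
\[
\E{f_k(\vk M_k)\mid\vk\xi}=h_k(\vk\xi_k).
\]

Put $f^*=\max_kf_k(\vk M_k)$, $F=\{\max_kh_k(\vk\xi_k)\ge\gamma\}$ and $q=\pk F$. If $p=0$, then $q=0$. If $q\le p$, the claim holds because $2\ln2>1$. In the remaining case, Doob's inequality $\pk{f^*>x}\le p/x$ gives
\[
\gamma q\le\E{f^*\mathbb I_F}\le\int_0^1\min(q,p/x)\,dx=p\big(1+\ln(q/p)\big).
\]
For $r=q/p$ we get $\gamma r\le1+\ln r\le\gamma r/2+\ln(2/\gamma)$, which is the claim. \qed

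\subsection{Proof of Lemma \ref{lem:rot}}

We enlarge $K_t$ first along rays and then along spheres.

\emph{Step 1: rays.} Define the open sets
\[
\hat K_t=\{\vk x:\rho\vk x\in K_t\text{ for some }\rho\in(0,1]\}.
\]
Rational $\rho$ suffice in this definition. Take a finite set $E_0\subset E$ and rationals $0=\rho_0<\cdots<\rho_n=1$. Apply Lemma \ref{lem:max} to $\vk\xi_k=\rho_k(\vk Y(t))_{t\in E_0}$ and
\[
S=\{(\vk x_t)_{t\in E_0}:\vk x_t\in K_t\text{ for some }t\}.
\]
Its assumption holds, since each $Q_{jk}$ is a positive multiple of $\var\vk\xi_n$. If $\vk x_t\in K_t$ for some $t$, then \eqref{eq:thick} with $\vk b=\vk 0$ gives
\[
h_k(\vk x)\ge\pk{\vk x_t+(1-\rho_k^2)^{1/2}\mathcal N\in K_t}\ge c_0.
\]
Passing to the limit in $E_0$ and in the set of $\rho_k$, we obtain
\begin{equation}\label{eq:rays}
\pk{\exists_t:\vk Y(t)\in\hat K_t}\le\frac2{c_0}\ln\frac2{c_0}\cdot\pk{\exists_t:\vk Y(t)\in K_t}.
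\end{equation}

\emph{Step 2: a geometric fact.} Give the orthogonal group $O(d)$ the metric induced by $\|\cdot\|$. Write $\mathcal B(P,r)$ for its open balls and $I$ for the identity. Let $b=\alpha\ep/2$. We claim the following. If $\vk y\in K_t$ and $\vk x\in\vk y+W_\ep(\vk y/|\vk y|)$, then there are $\delta\in(0,2]$ and $P\in O(d)$ such that
\begin{equation}\label{eq:geom}
\|P-I\|\le\delta\qquad\text{and}\qquad O\vk x\in\hat K_t\quad\text{for all }O\in\mathcal B(P,b\delta).
\end{equation}
If $\vk x=\vk y$, take $P=I$ and $\delta$ small. Otherwise let $r=|\vk x-\vk y|$. By thickness there is a point $\vk y'$ with $|\vk y'-\vk y|=\ep r$ and $B(\vk y',\alpha\ep r)\subset K_t$. We have
\[
0<|\vk y'|\le|\vk y|+\ep r\le\sprod{\vk x,\vk y/|\vk y|}\le|\vk x|,
\]
so $\rho:=|\vk y'|/|\vk x|\in(0,1]$. The nearest-point projection onto the closed ball of radius $|\vk y'|$ about $\vk 0$ is a contraction. It maps $\vk x$ to $\rho\vk x$ and fixes $\vk y'$. Hence $|\rho\vk x-\vk y'|\le|\vk x-\vk y'|\le2r$.

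Let $P$ be the rotation, in a plane containing $\vk x$ and $\vk y'$, that maps $\rho\vk x$ to $\vk y'$. For $d=1$ take $P=\pm1$. Then
\[
\|P-I\|=|\rho\vk x-\vk y'|/|\vk y'|\le\delta:=\min(2,2r/|\vk y'|).
\]
If $O\in\mathcal B(P,b\delta)$, then $|\rho O\vk x-\vk y'|<b\delta|\vk y'|\le\alpha\ep r$, and so $\rho O\vk x\in K_t$. This proves \eqref{eq:geom}.

\emph{Step 3: spheres.} Let $\mu$ be the Haar probability measure on $O(d)$. Balls of equal radius have equal measure. By comparing volumes in the space of $d\times d$ matrices, a $b\delta$-separated subset of $\mathcal B(P,10\delta)$ has at most $D:=(1+20/b)^{d^2}$ points. Hence
\[
\mu(\mathcal B(P,10\delta))\le D\,\mu(\mathcal B(P,b\delta)).
\]
Fix a realization of $\vk Y$ and put
\begin{align*}
\mathcal V&=\{O\in O(d):O\vk Y(t)\in\vk y+W_\ep(\vk y/|\vk y|)\text{ for some }t\text{ and }\vk y\in K_t\cap\Q^d\},\\
\mathcal U&=\{O\in O(d):O\vk Y(t)\in\hat K_t\text{ for some }t\}.
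\end{align*}
For $O\in\mathcal V$, apply \eqref{eq:geom} to $\vk x=O\vk Y(t)$. It gives a ball $\mathcal B(PO,2\delta)$ containing $O$ such that $\mathcal B(PO,b\delta)\subset\mathcal U$. By the Vitali covering lemma \cite[Theorem~2.1]{Mat95}, among these balls there are countably many disjoint ones, $\mathcal B(P_j,2\delta_j)$, such that the balls $\mathcal B(P_j,10\delta_j)$ cover $\mathcal V$. Therefore
\[
\mu(\mathcal V)\le D\sum_j\mu(\mathcal B(P_j,b\delta_j))\le D\,\mu(\mathcal U).
\]
Now take expectations. For each $O\in O(d)$ the process $O\vk Y$ has the same law as $\vk Y$. By Fubini's theorem, $\E{\mu(\mathcal V)}$ is the probability to be estimated, and $\E{\mu(\mathcal U)}$ is the left side of \eqref{eq:rays}. \qed

\subsection{Proof of Lemma \ref{lem:hyp}}

Let $\tilde{\vk Y}$ be an independent copy of $\vk Y$, and let $\vk Y_\rho=\rho\vk Y+(1-\rho^2)^{1/2}\tilde{\vk Y}$ for $\rho\in(0,1)$. Nelson's hypercontractive inequality \cite{Nel73}, from $L^{1+\rho}$ to $L^{1+1/\rho}$, together with H\"older's inequality gives
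\begin{equation}\label{eq:nelson}
\pk{\vk Y\in S,\ \vk Y_\rho\in S'}\le\big(\pk{\vk Y\in S}\,\pk{\vk Y\in S'}\big)^{1/(1+\rho)}
\end{equation}
for all measurable sets of paths $S,S'$.

Let $H=\{\exists_t:\vk Y(t)\in K_t\}$. For $k\ge1$ let $F_k$ be the event that the conditions defining $F$ hold for a pair $(t,\vk y)$ for which $\vk z:=\vk Y(t)-\vk y$ satisfies
\[
k-1\le\ell|\vk z|<k.
\]
Then $F=\bigcup_kF_k$. Fix $k$ with $\pk{F_k}>0$. For such a pair,
\begin{equation}\label{eq:shell}
\ell^2+2\beta\ell|\vk z|\le|\vk y|^2+2\sprod{\vk y,\vk z}\le|\vk Y(t)|^2\le(1+3\eta)\ell^2.
\end{equation}
In particular $|\vk y|^2\le(1+3\eta)\ell^2$ and $k-1\le3\eta\ell^2/(2\beta)$. We choose
\[
s=\frac{2k}{\beta\ell^2},\qquad\rho=1-s.
\]
Since $\eta\ell/2\ge\E{|\mathcal N|}>1/2$, we have $\ell\ge40/\beta^2$. Thus $s\le3\eta/\beta^2+2/(\beta\ell^2)\le1/2$.

\emph{Lower bound.} Condition on a realization of $\vk Y$ in $F_k$, with the pair $(t,\vk y)$ as above. Then $\vk Y_\rho(t)\in K_t$ exactly when the standard normal vector $\tilde{\vk Y}(t)$ belongs to the $\alpha$-thick set $(K_t-\rho\vk Y(t))/(1-\rho^2)^{1/2}$. This set contains
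\[
\vk b=\frac{\vk y-\rho\vk Y(t)}{(1-\rho^2)^{1/2}}=\frac{s\vk y-\rho\vk z}{(s(1+\rho))^{1/2}}.
\]
We have $2\rho\sprod{\vk y,\vk z}\ge\beta(k-1)$ and $|\vk z|^2/s\le\beta k/2$. Hence
\[
|\vk b|^2=\frac{s|\vk y|^2-2\rho\sprod{\vk y,\vk z}+\rho^2|\vk z|^2/s}{1+\rho}\le\frac{(1+3\eta)s\ell^2+\beta-\beta k/2}{1+\rho}=:b_k^2,
\]
and $b_k^2\le4k/\beta$. Combining \eqref{eq:thick} and \eqref{eq:nelson}, we get
\begin{equation}\label{eq:two}
c_0(1+b_k)^{-d}e^{-b_k^2/2}\,\pk{F_k}\le\big(\pk{F_k}\,\pk H\big)^{1/(1+\rho)}.
\end{equation}

\emph{Upper bound.} Each of $F_k$ and $H$ implies $\sup_t|\vk Y(t)|\ge\ell$; for $F_k$ this follows from \eqref{eq:shell}. So \eqref{eq:borell} gives
\[
\pk{F_k}\,\pk H\le e^{-(1-\eta/2)^2\ell^2}\le e^{-(1-\eta)\ell^2}.
\]
Square \eqref{eq:two} and use $2/(1+\rho)=1+s/(1+\rho)$. This yields
\[
\pk{F_k}\le c_0^{-2}(1+b_k)^{2d}\exp\Big(b_k^2-\frac{(1-\eta)s\ell^2}{1+\rho}\Big)\pk H.
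\]
The leading terms in the exponent cancel. Since $4\eta s\ell^2=\beta k/5$, the exponent equals
\[
\frac{4\eta s\ell^2+\beta-\beta k/2}{1+\rho}=\frac{\beta-3\beta k/10}{1+\rho}\le1-\frac{\beta k}7.
\]
Summing over $k$, we conclude that
\[
\pk F\le e\,c_0^{-2}\sum_{k\ge1}\big(1+2\sqrt{k/\beta}\big)^{2d}e^{-\beta k/7}\cdot\pk H.
\]
The series converges, and its sum depends only on $d$ and $\beta$. \qed

\end{document}
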